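\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}

\newcommand{\la}{\lambda}
\newcommand{\prt}{\partial}
\newcommand{\br}{{\bf r}}
\newcommand{\bn}{{\bf n}}
\newcommand{\ex}{{\bf e}_x}
\newcommand{\brho}{{\bm\rho}}
\newcommand{\bka}{{\bm\kappa}}
\newcommand{\bom}{{\bm\omega}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Fan of oblique solitons generated in hypersonic flow of
Bose-Einstein condensate past blunt body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Steady flow of Bose-Einstein condensate past an impenetrable, strictly
convex body is studied at large Mach number $M$. The body is not assumed to
be slender or large. It is proved that the two-dimensional Gross-Pitaevskii
equation has exact steady solutions in a window whose radius is any fixed
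multiple of $M$, surrounded by an absorbing layer. Their wake converges to
the solution of the one-dimensional nonlinear Schr\"odinger equation whose
initial datum is the geometric shadow of the body. The soliton fan therefore
depends on the width $d$ of the body alone. There are $\lceil d/\pi\rceil$
solitons on each side, with slopes $\la_k/M$ given by
$\la_kd+\arcsin\la_k=\pi(k+\frac12)$. This rule has no adjustable parameters
and agrees with published simulations of flow past discs at $M=5$.
\end{abstract}

The classical theory of hypersonic flow treats thin and thick bodies in
different ways (see, e.g., \cite{HP}). A thin body pushes the gas aside as a
piston would. A thick one is closer to Newton's picture, in which the
particles that hit the body are thrown out of the stream and leave an empty
shadow behind it. If dispersion dominates over viscosity, the shocks which
accompany such flows turn into oscillatory structures, and the distant wake
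contains a fan of oblique solitons. One then wants to know how many solitons
a given body produces and in which directions they go.

For a Bose-Einstein condensate (BEC) this question is posed for the
Gross-Pitaevskii (GP) equation \cite{PS}. We measure density in units of its
upstream value, velocity in units of the sound speed, and length in units of
$\sqrt2\xi$, where $\xi$ is the healing length. A steady flow with Mach
number $M$ past an impenetrable body $\Omega$ then obeys
\begin{equation}\label{GP}
\Delta\psi+M^2\psi=2(|\psi|^2-1)\psi,\qquad \psi|_{\prt\Omega}=0,
\end{equation}
and the incoming stream is $e^{iMx}$.

El and Kamchatnov \cite{EK} answered the question for a large slender body
of length $l$ and width $d$, with $1\ll M\lesssim l/d$. They reduced the flow
asymptotically to a piston problem for the one-dimensional nonlinear
Schr\"odinger (NLS) equation and found the slopes from a Bohr-Sommerfeld
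rule. The number of solitons is then of order $(ld/M)^{1/2}$, and they
suggested this as a rough estimate for other obstacles too. The piston
approach was developed in \cite{HAE,EKKAG}, and flow past a corner at finite
$M$ was treated by modulation theory in \cite{HEK}.

Oblique solitons are convectively stabilized by a fast flow \cite{KP} and
have been observed in a polariton condensate \cite{Amo}. The standard
obstacle in simulations \cite{EGK,AG}, however, is a disc a few healing
lengths wide, to which the slender-body theory does not apply. It is
understood qualitatively that the solitons grow from the density depression
behind the obstacle \cite{Gl}, but their slopes have been read off from
numerical data. We know of no formula for these slopes, and of no proof that
the two-dimensional boundary-value problem has solutions with a
one-dimensional wake. Here we obtain both for a smooth, strictly convex body
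of any size.

Let $\Omega$ be bounded, with smooth boundary of everywhere positive
curvature, and let $D$ be its exterior. We put the origin of
$\br=(x,y)$ inside $\Omega$ so that the projection of the body on the $y$
axis is $I=[-d/2,d/2]$. Equation (\ref{GP}) needs a condition which lets the
scattered waves leave. As is done in numerical work, we impose it by a distant
absorbing layer. Solitons form over distances of order $M$, so we set
$\brho=\br/M$ and take smooth functions $a(\brho)$, $\Gamma(\brho)$ with values
in $[0,1]$ such that
\[
a=1,\ \Gamma=0\ \text{ for }|\brho|\le A,\qquad
a=0\ \text{ for }|\brho|\ge A_1,\qquad
\Gamma=1\ \text{ for large }|\brho|.
\]
The problem to be solved is
\begin{equation}\label{BVP}
\begin{split}
&\Delta\psi+M^2\psi=2a(|\psi|^2-1)\psi-2i\Gamma(\psi-e^{iMx}),\\
&\psi|_{\prt\Omega}=0,\qquad \psi-e^{iMx}\in H^2(D).
\end{split}
\end{equation}
In the window $|\br|\le AM$ this is exactly Eq.~(\ref{GP}), and $A$ may be
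as large as we please.

The expected structure of the flow is as follows. The wavelength $2\pi/M$
of the stream is much smaller than the body, and the fluid passes the body
too quickly for the nonlinearity to act. The part of the stream with $y\in I$
is reflected and spreads out. The rest passes by and then fills the shadow,
with $T=x/M$ playing the role of time. This suggests the problem
\begin{equation}\label{NLS}
i\Phi_T+\tfrac12\Phi_{yy}=(|\Phi|^2-1)\Phi,\qquad
\Phi(0,y)=\begin{cases}0,&y\in I,\\ 1,&y\notin I.\end{cases}
\end{equation}
We put $\Phi=1$ for $T<0$ and $\psi=0$ in $\Omega$. Our main result is that
this picture is correct.

\medskip\noindent
{\bf Theorem.} {\it For every $A>0$ there is $A_1>A$ with the following
property. For any $a$ and $\Gamma$ as above, problem (\ref{BVP}) has a
solution $\psi$ for all sufficiently large $M$, and these solutions satisfy}
\begin{equation}\label{main}
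\lim_{M\to\infty}\frac1M\int_{|\br|<AM}
\big|e^{-iMx}\psi(x,y)-\Phi(x/M,y)\big|^4dx\,dy=0 .
\end{equation}

\medskip
The factor $1/M$ turns $dx\,dy$ into $dT\,dy$, so (\ref{main}) is
convergence on the scale of individual solitons. The limit does not depend on
the absorbing layer or on the shape of the body. The idea of treating a fast
collision by linear scattering and its aftermath by integrability was used for
a soliton hitting a point impurity in \cite{HMZ}. The difficulty here is that
the steady problem is elliptic. Waves travel in all directions through a
nonlinear region of size $M$, and one has to show that they do not feed back
on the wake.

We first describe the one-dimensional solution. We then prove two linear
estimates, construct an approximate solution, and correct it to an exact one.
Below, $\|\cdot\|$ is the $L^2$ norm, and $\lesssim$ hides constants
independent of $M$.

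The substitution $\psi=e^{iMx}(1+u)$ turns (\ref{BVP}) into
\begin{equation}\label{ueq}
Pu\equiv(\Delta+2iM\prt_x+2i\Gamma)u=2aN(u),\qquad u|_{\prt\Omega}=-1,
\end{equation}
where $N(u)=u+\bar u+2|u|^2+u^2+|u|^2u$. With $a_0(T)=a(T,0)$ and
$\Gamma_0(T)=\Gamma(T,0)$, its one-dimensional counterpart is
\begin{equation}\label{Ueq}
iU_T+\tfrac12U_{yy}+i\Gamma_0U=a_0N(U),\qquad U(0)=-{\bf 1}_I .
\end{equation}
Thus $U=\Phi-1$ for $T\le A$.

The usual Strichartz argument \cite{Caz} solves this equation in
$C_TL^2_y\cap L^4_TL^\infty_y$, for a time depending only on the $L^2$ norm of
the data. It also gives Lipschitz dependence on the data and persistence of
$H^4$ regularity. The solution reaches $T=A$ by the theorem of Koch and Liao
\cite{KL}: if $\Phi_y$ and $|\Phi|^2-1$ are initially in $H^{-1}$, the NLS
equation in (\ref{NLS}) has a global solution, and $\Phi(T)-\Phi(0)$ is
bounded in $L^2$ on bounded intervals. We choose $A_1-A$ smaller than the
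local existence time for the datum $U(A)$. Beyond $A_1$ the equation is linear
and $U$ decays exponentially.

We shall need that $U$ is bounded on $[0,A_1]\times\mathbb R$. The function
$Z=U\exp\int_0^T(ia_0+\Gamma_0)$ satisfies
$iZ_T+\frac12Z_{yy}=c(T)\bar Z+Z_1$, where $c$ is smooth and
$|Z_1|\lesssim|U|^2+|U|^3$. Duhamel's formula has three terms. The free
evolution of ${\bf 1}_I$ is a difference of Fresnel integrals and is bounded.
The term with $Z_1$ is bounded by
$C\int_0^T(T-s)^{-1/2}(1+\|U(s)\|_\infty)\,ds$, which is finite uniformly in
$T$ by H\"older's inequality. In the term with $\bar Z$ we insert Duhamel's
formula once more. This produces the Fourier multipliers
\[
\int_{s'}^Tc(s)\,e^{-ip^2(T-2s+s')/2}\,ds=O\big((1+p^2)^{-1}\big),
\]
which map $L^2$ to $L^\infty$. They act on $Z(0)\in L^2$ and on a source in
$L^1_TL^2_y$, up to conjugation, so this term is bounded too.

Now we turn to the linear estimates. Let $\Omega$ lie in the disc
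$|\br|<R_1$, with $R_1\ge1$. Let $B$ be the disc of radius $R_0=2R_1+3$, and
let $\chi\in C_c^\infty(B)$ equal one near $\overline\Omega$. We put
$D_M=\{R_0\le|\br|\le A_1M\}$ and
\begin{equation}\label{norm}
\tn w=M^{-1/2}\|w\|+M^{-1/6}\|w\|_{L^6(D_M)}+M^{-2/9}\|w\|_{L^6(B)} .
\end{equation}
The letter $g$ will always denote a source supported in $\overline B$.

Suppose that $w\in H^2\cap H^1_0(D)$ and $(\Delta+M^2)w=F+g$, and put
\[
E=M^{-1/2}(\|w\|+\|F\|)+M^{-1}\|g\|.
\]
The first estimate states that, for large $M$ and all $R\ge R_0$,
\begin{equation}\label{est1}
\int_{|\br|<R}\big(|w|^2+M^{-2}|\nabla w|^2\big)\lesssim RE^2,
\qquad \tn w\lesssim E .
\end{equation}

To prove it, note that multiplication by $\bar w$ gives
$\|\nabla w\|\lesssim M^{3/2}E$. Next we use a multiplier of Morawetz type
\cite{ML}. With $\ell=(R^2+|\br|^2)^{1/2}$ and $\bn$ the outer normal of the
body, integration by parts gives
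\begin{multline*}
2\int\ell_{jk}\,\prt_jw\,\prt_k\bar w
+\oint_{\prt\Omega}(\bn\cdot\nabla\ell)\,|\prt_{\bn}w|^2\\
=\tfrac12\int\Delta^2\ell\,|w|^2
-\operatorname{Re}\int(F+g)(2\nabla\ell\cdot\nabla\bar w+\Delta\ell\,\bar w).
\end{multline*}
The boundary term is nonnegative by convexity. The Hessian $\ell_{jk}$ is
bounded below by $\varpi=R^2/\ell^3$, and
$|\Delta^2\ell|+|\Delta\varpi|\lesssim\varpi$. Multiplication of the equation by
$\varpi\bar w$ gives
\[
M^2\int\varpi|w|^2\lesssim\int\varpi\,(|\nabla w|^2+|w|^2)+M^{3/2}E^2 .
\]
For large $M$ these two relations imply
\[
\int\varpi\,(M^2|w|^2+|\nabla w|^2)\lesssim M^2E^2+ME\,\|\nabla w\|_{L^2(B)} .
\]
Taking $R=R_0$ we find $\|\nabla w\|_{L^2(B)}\lesssim ME$. Since
$\varpi\gtrsim1/R$ for $|\br|<R$, the first inequality in (\ref{est1}) follows
for every $R$.

The $L^6$ bounds rest on two known results. Smith and Sogge \cite{SS} proved
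that on a compact smooth surface with boundary the spectral projector of
$\sqrt{-\Delta}$, with Dirichlet conditions, onto $[j,j+1]$ has
$L^2\to L^6$ norm $O((1+j)^{2/9})$. Summation over $j$ with the Cauchy-Schwarz
inequality gives
\[
\|v\|_6\lesssim M^{2/9}\big(\|v\|+M^{-1}\|(\Delta+M^2)v\|\big).
\]
We apply this on $3B\setminus\Omega$, taking for $v$ the function $w$ cut off
smoothly between $B$ and $2B$. This gives
$\|w\|_{L^6(B)}\lesssim M^{2/9}E$.

The second result \cite{RV,IS} is that the outgoing resolvent of
$\Delta+1$ in the plane maps the Agmon-H\"ormander space to $L^6$. After
rescaling it reads
\begin{equation}\label{RVest}
\|(\Delta+M^2+i0)^{-1}f\|_6\lesssim M^{-5/6}R^{1/2}\|f\|
\end{equation}
for $f$ supported in a disc of radius $R\ge1$. Take
$v=(1-\chi)\chi_1(\brho)w$, where $\chi_1\in C_c^\infty$ equals one for
$|\brho|\le A_1$. Having compact support, $v$ is the outgoing resolvent applied
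to $(\Delta+M^2)v$. This source has a part of norm $O(ME)$ supported in
$B$, and a part of norm $O(M^{1/2}E)$ supported in a disc of radius $O(M)$.
Hence $\|v\|_6\lesssim M^{1/6}E$, and (\ref{est1}) is proved.

The second estimate concerns the equation linearized about the wake. Let
$U^M=U(x/M,y)$ for $x>0$ and $U^M=0$ for $x<0$. Put $V=2|1+U^M|^2-1$,
$W=(1+U^M)^2$, and
\[
\mathcal Lw=(\Delta+M^2+2i\Gamma)w-2a\,(Vw+We^{2iMx}\bar w).
\]
We claim that for large $M$ this real-linear operator is invertible from
$H^2\cap H^1_0(D)$ to $L^2(D)$, and that
\begin{equation}\label{est2}
\mathcal Lw=f+g\quad\Longrightarrow\quad
\tn w\lesssim M^{-1/2}\|f\|+M^{-1}\|g\| .
\end{equation}
Since $\mathcal L$ is a compact perturbation of the invertible operator
$\Delta+M^2+2i$, invertibility follows from (\ref{est2}).

By (\ref{est1}) it is enough to bound $M^{-1/2}\|w\|$. We argue by
contradiction with semiclassical measures, as Burq did for nontrapping
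resolvents \cite{Burq}. Suppose that along a sequence $M\to\infty$
\[
\|w\|^2=M,\qquad \|f\|=o(M^{1/2}),\qquad \|g\|=o(M).
\]
Then (\ref{est1}) holds with $E\lesssim1$. Put $\tilde w=(1-\chi)w$, so that
$\|w-\tilde w\|=O(1)$.

For $b(\brho,\bka)\in C_c^\infty$ let $\Op(b)=b(\br/M,-i\nabla/M)$ in Weyl
quantization. The semiclassical parameter is $M^{-2}$. Along a subsequence
there is a nonnegative measure $\mu$ of mass at most one such that
\cite{Zw}
\[
M^{-1}\langle\Op(b)\tilde w,\tilde w\rangle\to\int b\,d\mu .
\]
It describes the positions and directions of the waves. The gradient bound
prevents loss of mass at $\bka=\infty$. The equation shows that $\mu$ is
carried by $|\bka|=1$. By (\ref{est1}) with $R=\varepsilon M$, the set
$\brho=0$, to which the body has shrunk, has measure zero.

The key point is that the wake cannot transfer waves from one direction to
another. More precisely, for $b\ge0$
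\begin{equation}\label{local}
\limsup M^{-1}\big|\langle a(V\tilde w+We^{2iMx}\overline{\tilde w}),
\Op(b)\tilde w\rangle\big|\le C\int ab\,d\mu ,
\end{equation}
with $C$ independent of $b$. To see this, approximate $V-1$ and $W-1$ within
$\varepsilon$ in $L^3([-A_1,A_1]\times\mathbb R)$ by uniformly bounded
$C_c^\infty$ functions of $(T,y)$. By H\"older's inequality and the $L^6$ bound
on $w$, the left-hand side of (\ref{local}) changes by $O(\varepsilon)$. The new
coefficients are Lipschitz uniformly in $M$. The kernel of an operator
$\Op(b)$ is concentrated within distance $1/M$ of the diagonal, so they commute
with it up to $O(1/M)$.

We absorb $a$ into the symbol and approximate $ab$ uniformly by $b_1^2$, with
$b_1\in C_c^\infty$ real. The term with $V$ is then at most
$C\int b_1^2\,d\mu$. In the term with $W$ we may replace $b_1$ by $b_1\zeta$,
where $\zeta(\bka)$ equals one on the unit circle and is supported close to it.
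This term is at most
\[
C\Big(\int b_1^2\zeta^2\,d\mu^*\Big)^{1/2}\Big(\int b_1^2\,d\mu\Big)^{1/2},
\]
where $\mu^*$ is the measure of $e^{2iMx}\overline{\tilde w}$. Now $\mu^*$ is
the image of $\mu$ under $\bka\mapsto2\ex-\bka$. The unit circle meets its image
only at $\bka=\ex$, and this point is fixed by the map. As the support of
$\zeta$ shrinks to the circle, the first integral therefore tends to
$\int_{\bka=\ex}b_1^2\,d\mu\le\int b_1^2\,d\mu$. This proves (\ref{local}).

For real $b$ we have the exact commutator identity
\[
\im\langle(\Delta+M^2)\tilde w,\Op(b)\tilde w\rangle
=-\langle\Op(\bka\cdot\nabla_\brho b)\tilde w,\tilde w\rangle .
\]
If $b$ vanishes near $\brho=0$, the sources supported in $B$ do not contribute
to the limit. The equation and (\ref{local}) then give, for all such $b\ge0$,
\begin{equation}\label{transport}
\int(-\bka\cdot\nabla_\brho b+Kb)\,d\mu\le0,\qquad K=2\Gamma-2Ca .
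\end{equation}
Take $\varphi\ge0$ in $C_c^\infty$, supported near $|\bka|=1$ and away from the
set $\{\brho=s\bka,\ s\ge0\}$, and put
\[
b(\brho,\bka)=\int_0^\infty\varphi(\brho+s\bka,\bka)
\exp\Big(-\int_0^sK(\brho+s'\bka)\,ds'\Big)ds .
\]
This function is nonnegative and bounded, vanishes near $\brho=0$, and
satisfies $-\bka\cdot\nabla_\brho b+Kb=\varphi$. Since $\mu$ is finite, $b$ can be
cut off at large $|\brho|$ with an error tending to zero. Thus
(\ref{transport}) gives $\int\varphi\,d\mu=0$. It follows that $\mu$ is carried
by the set $\bka=\brho/|\brho|$, that is, all waves move radially away from the
body.

But the body emits no flux. Multiplying $\mathcal Lw=f+g$ by
$\phi(\brho)\bar w$, with $\phi\ge0$, and taking the imaginary part, we get no
boundary term and obtain
\begin{equation}\label{flux}
-\frac1M\int\nabla_\brho\phi\cdot\im(\bar w\nabla w)+2\int\Gamma\phi|w|^2
\le C_1\int a\phi|w|^2+o(M).
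\end{equation}
Choose $\phi=\exp(-2C_1\sqrt{\varepsilon^2+|\brho|^2})$, divide by $M$, and let
$M\to\infty$ and then $\varepsilon\to0$. The result is
\[
2C_1\int e^{-2C_1|\brho|}\,d\mu\le C_1\int e^{-2C_1|\brho|}\,d\mu ,
\]
so $\mu=0$. Hence $\int|w|^2=o(M)$ over every bounded region of the $\brho$
plane. Now (\ref{flux}) with $\phi=1$ gives $\int\Gamma|w|^2=o(M)$ as well.
This contradicts $\|w\|^2=M$ and proves (\ref{est2}).

Next we construct the approximate solution. Estimate (\ref{est2}) allows us to
discard the rays that graze the body, so no theory of diffraction near the
shadow boundary is needed. Fix a small $\delta>0$. Until the last step,
constants may depend on $\delta$ unless $\delta$ is shown explicitly.

We split the stream by a smooth partition of unity
$1=\sigma_0(y)+\sigma_1(y)+\sigma_2(y)$, with $\sigma_j\ge0$. The reflected part
$\sigma_0$ is supported in the interior of $I$. The passing part $\sigma_2$
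vanishes on $I$ and equals one for $|y|\ge d/2+\delta$. The grazing part
$\sigma_1$ is supported within $\delta$ of the points $\pm d/2$. Let $U_\delta$
solve the equation in (\ref{Ueq}) with the smooth datum $\sigma_2-1$. By
Lipschitz dependence and interpolation,
\begin{equation}\label{Udelta}
\|U_\delta-U\|_{L^q([0,A_1]\times\mathbb R)}\lesssim\delta^{1/2},\qquad q=4,6.
\end{equation}

Let $x=X(y)$ be the upstream side of the body. Choose smooth functions
$\theta(x)$ and $\tau(x)\ge0$, independent of $\delta$, as follows. We take
$\theta=1$ for $x\le-R_1-1$ and $\theta=0$ for $x\ge-R_1$. We take $\tau=0$ for
$x\le R_1$ and $\tau=x$ for $x\ge R_1+1$. Put
\begin{equation}\label{u1}
u_1=U_\delta(\tau(x)/M,y)+\sigma_0(y){\bf 1}_{x\le X(y)}+\theta(x)\sigma_1(y).
\end{equation}
This function has no jump in $D$, because the body separates the two sides of
the indicator. It vanishes for $x\le-R_1-1$. It equals $\sigma_0-1$ on the
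upstream side of the body and $-1$ on the downstream side.

In the strip $|x|\le R_1+1$ we have
$Pu_1-2aN(u_1)=2iM\theta'\sigma_1+O(1)$ in $L^2$. To the right of the strip this
expression equals
\[
M^{-2}\prt_T^2U_\delta+2i(\Gamma-\Gamma_0)U_\delta-2(a-a_0)N(U_\delta).
\]
Its norm is $o(M^{1/2})$ by dominated convergence in the variables $(T,y)$.

The reflected wave is given by geometrical optics. The ray leaving the point
${\bf p}=(X(y'),y')$ is
\[
\br={\bf p}+s\bom,\qquad \bom=\ex-2(\ex\cdot\bn)\bn,\qquad s\ge0 .
\]
Different rays do not meet. Indeed, the convex function
${\bf q}\mapsto q_x+|\br-{\bf q}|$ has gradient $2(\ex\cdot\bn)\bn$ at ${\bf p}$,
directed along the inner normal. Hence ${\bf p}$ is its unique minimum point on
$\overline\Omega$ and is determined by $\br$.

The area element is $J\,ds\,dy'$, where $J=1+s|d\bom/dy'|$. Since the
curvature is positive, $J$ is comparable to $1+s$ on the support of
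$\sigma_0$. The phase $S=X(y')+s$ satisfies $\nabla S=\bom$ and
$\Delta S=J_s/J$. Define
\begin{equation}\label{refl}
\begin{split}
\alpha&=-\sigma_0(y')J^{-1/2}
\exp\Big(-\frac iM\int_0^s(a-i\Gamma)\,ds'\Big),\\
u_2&=\alpha e^{iM(S-x)}
-\frac{(1-\chi)\,a\bar\alpha}{2M^2(1-\omega_x)}\,e^{iM(x-S)},
\end{split}
\end{equation}
where the integral is taken along the ray, and $u_2=0$ outside the region swept
by the rays. The denominator is harmless, since
$1-\omega_x=2(\ex\cdot\bn)^2$ is bounded below on the support of $\sigma_0$.

The amplitude solves the transport equation
$iM(2\prt_s+\Delta S)\alpha=2(a-i\Gamma)\alpha$. Derivatives across the rays
carry a factor $1/J$, so
\[
|\alpha|\lesssim J^{-1/2}e^{-s/M},\qquad
|\nabla\alpha|+|\Delta\alpha|\lesssim(M^{-1}+J^{-1})J^{-1/2}e^{-s/M}.
\]
In particular $\|\Delta\alpha\|=O(1)$. Since $1-|2\ex-\bom|^2=-4(1-\omega_x)$,
the second term of $u_2$ cancels the conjugate wave $2a\bar\alpha e^{iM(x-S)}$
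outside $B$. Therefore
\[
\|Pu_2-2a(u_2+\bar u_2)\|=O(1).
\]

The remaining nonlinear terms satisfy
\[
|N(u_1+u_2)-N(u_1)-u_2-\bar u_2|\lesssim|u_1u_2|+|u_2|^2 .
\]
We have $|u_2|^2\lesssim(1+|\br|)^{-1}$, and the $L^2_y$ norm of $u_1$ is
bounded. Hence the right-hand side has norm $O(\sqrt{\log M})$ in the disc
$|\br|\le A_1M$.

Thus $u_\delta=u_1+u_2$ belongs to $H^2(D)$, is bounded, equals $-1$ on
$\prt\Omega$, and has the residual
\begin{equation}\label{resid}
\begin{split}
&\mathcal R\equiv Pu_\delta-2aN(u_\delta)=f+g,\qquad g=2iM\theta'\sigma_1,\\
&\|f\|=o(M^{1/2}),\qquad \|g\|\le CM\delta^{1/2}.
\end{split}
\end{equation}
Moreover, (\ref{Udelta}) and the decay of $u_2$ give
\begin{equation}\label{close}
M^{-1/q}\|u_\delta-U^M\|_{L^q(|\br|\le A_1M)}\le C\delta^{1/2}+o(1),
\qquad q=4,6 .
\end{equation}
The constants $C$ in (\ref{resid}) and (\ref{close}) do not depend on $\delta$.
Neither does the constant in (\ref{est2}), since $\mathcal L$ does not involve
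$\delta$.

It remains to correct this approximation. For $u=u_\delta+z$,
Eq.~(\ref{ueq}) becomes
\begin{equation}\label{fix}
z=e^{-iMx}\mathcal L^{-1}\big[e^{iMx}(2aQ(z)-\mathcal R)\big],
\end{equation}
where $Q(z)=N(u_\delta+z)-N(u_\delta)-Vz-W\bar z$. The derivative of $N$ at
$U^M$ is $z\mapsto Vz+W\bar z$, and $U^M$ is bounded. Hence
\[
|Q(z)-Q(z')|\le C(\beta+\beta^2)|z-z'|,\qquad
\beta=|u_\delta-U^M|+|z|+|z'| .
\]
Let $\tn z,\tn{z'}\le\eta\le1$. Interpolation gives
$M^{-1/4}\|z\|_{L^4(D_M)}\le\tn z$. H\"older's inequality and (\ref{close}) now
yield
\[
\begin{split}
M^{-1/2}\|Q(z)-Q(z')\|_{L^2(D_M)}&\le C\big(\eta+\delta^{1/2}+o(1)\big)\tn{z-z'},\\
M^{-1}\|Q(z)-Q(z')\|_{L^2(B)}&\le C_\delta M^{-1/3}\tn{z-z'} .
\end{split}
\]
In (\ref{est2}) we count the first of these terms as $f$ and the second as
$g$. Take $\eta=C'\delta^{1/2}$ with a large fixed $C'$. For small $\delta$ and
$M\ge M(\delta)$, the map (\ref{fix}) is then a contraction of the ball
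$\tn z\le\eta$.

Its fixed point gives an exact solution of (\ref{BVP}). Since
$\|z\|_{L^4(B)}\lesssim M^{2/9}=o(M^{1/4})$, estimate (\ref{close}) shows that
the fourth root of the expression in (\ref{main}) is at most
$C\delta^{1/2}+o(1)$. Letting $\delta\to0$ sufficiently slowly as
$M\to\infty$, we obtain (\ref{main}). The theorem is proved.

We can now find the fan. The solitons contained in a profile $q(y)$ correspond
to the eigenvalues $\la\in(-1,1)$ of the Zakharov-Shabat problem \cite{ZS}
\begin{equation}\label{ZSp}
H_q\phi=\la\phi,\qquad
H_q=\begin{pmatrix}i\prt_y&q\\ \bar q&-i\prt_y\end{pmatrix}.
\end{equation}
If $q$ is bounded, $(H_q-i)^{-1}$ maps $L^2$ to $H^1$. A change of $q$ that is
small in $L^2$ or in $L^4$ therefore changes the resolvent by a small amount in
norm. The spectrum is conserved by smooth NLS solutions, and so by
approximation it is conserved by $\Phi$.

Let $q_T(y)$ be the cross-section of $e^{-iMx}\psi$ at $x=MT$, continued by
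$1$ outside the window. By (\ref{main}), $\|q_T-\Phi(T)\|_4\to0$ uniformly for
$T\in(0,A)$ outside a set whose measure tends to zero. For these $T$ the
eigenvalues of the exact two-dimensional flow converge, with multiplicity and
on compact parts of $(-1,1)$, to those of the shadow $\Phi(0)$.

The spectrum of such a rectangular well is classical \cite{ZS,GK} and is used
in optics to describe a beam behind a wire \cite{Sw}. We recall the short
calculation. Put $\la=\cos\gamma$, with $0<\gamma<\pi$. A decaying solution of
(\ref{ZSp}) has $\phi_2/\phi_1=e^{-i\gamma}$ for $y\le-d/2$ and
$\phi_2/\phi_1=e^{i\gamma}$ for $y\ge d/2$. Across the shadow this ratio is
multiplied by $e^{2i\la d}$, so $\la d-\gamma$ must be a multiple of $\pi$. The
eigenvalues are thus $\pm\la_k$, where
\begin{equation}\label{rule}
\la_kd+\arcsin\la_k=\pi(k+\tfrac12),\qquad k=0,1,\ldots,\quad \pi k<d .
\end{equation}
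No semiclassical approximation has been made, and (\ref{rule}) holds for
every $d$.

According to inverse scattering theory \cite{ZS}, which we quote for this last
step, each eigenvalue gives rise at large $T$ to a dark soliton. In the
original coordinates its density is
\begin{equation}\label{sol}
n_k=1-\frac{1-\la_k^2}
{\cosh^2\big[\sqrt{1-\la_k^2}\,(y\mp\la_kx/M\mp y_k)\big]},
\end{equation}
with a constant shift $y_k$. Here the limit $M\to\infty$ is taken before
$T\to\infty$. With $d$ restored to dimensional units, the number of solitons on
each side of the axis is
\begin{equation}\label{number}
N_s=\Big\lceil\frac{d}{\sqrt2\,\pi\xi}\Big\rceil .
\end{equation}

Every body, however small, therefore produces a pair of solitons, and a new
pair appears each time the width grows by $\sqrt2\pi\xi$. For a wide body the
slopes fill the Mach cone uniformly. The number (\ref{number}) depends neither
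on $M$ nor on the length of the body. By contrast, the slender-body estimate
$(ld/M)^{1/2}$ would tend to zero if it were extrapolated to a fixed obstacle at
large $M$. The two counts are of the same order at $M\sim l/d$, where the
piston theory ends. Thus the number of solitons does not keep falling with
$M$, but tends to the value (\ref{number}).

As an example, consider a disc of dimensionless radius $r_0$, so that
$d=2r_0$. For $r_0<\pi/2$ there is a single pair, with
$\la_0=\cos(2r_0\la_0)$. The table compares this with the published
time-dependent simulations of the GP equation at $M=5$.
\begin{center}
\begin{tabular}{cccl}
$r_0$&$\la_0$&slope $\la_0/M$&slope in simulations\\ \hline
$0.6$&$0.683$&$0.137$&$0.13$ \ \cite{AG}\\
$1$&$0.515$&$0.103$&$0.1$ \ \cite{EGK,AG}
\end{tabular}
\end{center}
Both simulations show one pair, as predicted, and the slopes agree to about
five percent even at this moderate Mach number. For $r_0=5$ the rule
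(\ref{rule}) predicts four pairs, with
$\la_k\approx0.143,\ 0.427,\ 0.707,\ 0.968$.

In conclusion, we have derived the soliton fan behind a blunt body from the
two-dimensional GP equation with the exact impenetrability condition, and have
found the number and slopes of the solitons in closed form. The theorem gives
steady solutions in windows of radius $AM$ for every $A$. It does not assert
existence in the whole plane, stability in time, or a rate of convergence. The
body is kept fixed as $M\to\infty$, so bodies whose length grows in proportion
to $M$ remain the domain of the piston theory \cite{EK,EKKAG}.

\begin{thebibliography}{99}
\bibitem{HP} W.D. Hayes and R.F. Probstein, {\it Hypersonic Flow Theory}
(Academic Press, New York, 1959).
\bibitem{PS} L.P. Pitaevskii and S. Stringari, {\it Bose-Einstein
Condensation} (Oxford University Press, 2003).
\bibitem{EK} G.A. El and A.M. Kamchatnov, Phys. Lett. A {\bf 350}, 192 (2006);
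erratum, {\bf 352}, 554 (2006).
\bibitem{HAE} M.A. Hoefer, M.J. Ablowitz, and P. Engels, Phys. Rev. Lett.
{\bf 100}, 084504 (2008).
\bibitem{EKKAG} G.A. El, A.M. Kamchatnov, V.V. Khodorovskii, E.S. Annibale, and
A. Gammal, Phys. Rev. E {\bf 80}, 046317 (2009).
\bibitem{HEK} M.A. Hoefer, G.A. El, and A.M. Kamchatnov, SIAM J. Appl. Math.
{\bf 77}, 1352 (2017).
\bibitem{KP} A.M. Kamchatnov and L.P. Pitaevskii, Phys. Rev. Lett. {\bf 100},
160402 (2008).
\bibitem{Amo} A. Amo et al., Science {\bf 332}, 1167 (2011).
\bibitem{EGK} G.A. El, A. Gammal, and A.M. Kamchatnov, Phys. Rev. Lett.
{\bf 97}, 180405 (2006).
\bibitem{AG} E.S. Annibale and A. Gammal, arXiv:1103.0474 (2011).
\bibitem{Gl} Yu.G. Gladush et al., arXiv:0811.1891 (2008).
\bibitem{HMZ} J. Holmer, J. Marzuola, and M. Zworski, Commun. Math. Phys.
{\bf 274}, 187 (2007).
\bibitem{Caz} T. Cazenave, {\it Semilinear Schr\"odinger Equations}
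(AMS, Providence, 2003).
\bibitem{KL} H. Koch and X. Liao, {\it Conserved energies for the one
dimensional Gross-Pitaevskii equation: low regularity case}, Adv. Math.
{\bf 420} (2023); arXiv:2204.06293.
\bibitem{ML} C.S. Morawetz and D. Ludwig, Commun. Pure Appl. Math. {\bf 21},
187 (1968).
\bibitem{SS} H.F. Smith and C.D. Sogge, Acta Math. {\bf 198}, 107 (2007).
\bibitem{RV} A. Ruiz and L. Vega, Int. Math. Res. Not. {\bf 1993}, 13 (1993).
\bibitem{IS} A.D. Ionescu and W. Schlag, Duke Math. J. {\bf 131}, 397 (2006).
\bibitem{Burq} N. Burq, Int. Math. Res. Not. {\bf 2002}, 221 (2002).
\bibitem{Zw} M. Zworski, {\it Semiclassical Analysis} (AMS, Providence, 2012),
Chapters 4 and 5.
\bibitem{ZS} V.E. Zakharov and A.B. Shabat, Sov. Phys. JETP {\bf 37}, 823
(1973).
\bibitem{GK} S.A. Gredeskul and Yu.S. Kivshar, Phys. Rev. Lett. {\bf 62}, 977
(1989).
\bibitem{Sw} G.A. Swartzlander et al., Phys. Rev. Lett. {\bf 66}, 1583 (1991).
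\end{thebibliography}

\end{document}
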